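# Multifractal Richardson scaling from random force fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct stationary, homogeneous, incompressible flows in three dimensions in which each shell of wavenumbers is driven by a white Gaussian force of fluctuating intensity. When the intensities form a multiplicative cascade with Eulerian exponents $\zeta_p$, we prove that particle pairs obey $\langle|\Delta r|^q|\Delta v|^s\rangle\asymp t^{p-s}$, where $q+s=p-\zeta_p$. The bounds are two-sided and hold at every Kubo number. A scale-independent mean intensity therefore gives the Richardson and Lagrangian Kolmogorov laws with no intermittency correction, while the other moments multiscale. The same exponents follow for amplitudes taken from the GOY shell model, under stated hypotheses on its Eulerian statistics.

---

Richardson's law of pair dispersion [1] and Kolmogorov's law for velocity increments [2] are the two classical descriptions of the inertial range. A simple link between them goes back to Obukhov [3] and was developed by Jensen, Sneppen and Angheluta [4]. If the relative acceleration of two particles is a white noise of intensity $\epsilon$, then

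$$
\langle\Delta v^2\rangle\propto\epsilon t,\qquad \langle\Delta r^2\rangle\propto\epsilon t^3,\qquad \langle\Delta v^2\rangle\propto\big(\epsilon^2\langle\Delta r^2\rangle\big)^{1/3}. \tag{1}
$$

That calculation involves neither a velocity field nor intermittency. From shell model simulations, Ref. [4] conjectured that the typical force sets the Lagrangian statistics and that extreme forces cause the multiscaling. Novikov [5] had argued that intermittency leaves the $t^3$ law unchanged. Boffetta, Celani, Crisanti and Vulpiani [6] obtained all the dispersion exponents by a dimensional argument and tested them numerically (see also [7]).

Proofs for flows correlated in time are recent. Hess-Childs and Rowan [8] obtained the $t^3$ law in a deterministic flow. Fefferman and Mayboroda [9] obtained it in a random flow whose small eddies are carried by the large ones. Their flow has a single scaling exponent, and their proof needs a small Kubo number (the ratio of eddy lifetime to turnover time). Its intermittent version has been studied numerically [10]. Related work treats white-in-time or distributional velocities [11] and a one-dimensional multifractal white-in-time model [12].

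In this Letter we prove the multifractal law

$$
\big\langle|\Delta r(t)|^q\,|\Delta v(t)|^s\big\rangle\asymp t^{\,p-s},\qquad q+s=p-\zeta_p, \tag{2}
$$

for randomly forced incompressible flows, with no small parameter. Here $\asymp$ means that the ratio of the two sides lies between positive constants. To our knowledge, this is the first proof of the prediction of Refs. [5, 6] in an intermittent flow. We deduce it from a stronger statement about each individual history of the force intensities: the separation is comparable to the largest scale that has completed one turnover.

We begin with the flow. Space is the torus $(\mathbb R/2\pi\mathbb Z)^3$, with volume normalized to one, and $k_n=2^n$ for $n\ge0$. Let $H_n$ be the space of real divergence-free fields with wavenumbers $k_n/2\le|k|\le2k_n$. Let $Q_n$ be the $L^2$ projection onto $H_n$, and $\mu$ the product of the standard Gaussian measures on these spaces. Fix a smooth function $\varphi$ that is positive on $(1/2,2)$ and zero elsewhere. Let $K_n$ be the Fourier multiplier $k_n^{-3/2}\varphi(|k|/k_n)(1-k\otimes k/|k|^2)$.

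The shell amplitudes $A_n(t)$ may be any continuous functions with

$$
A_0=1,\qquad 2^{-h_+}\le A_{n+1}/A_n\le2^{-h_-},\qquad 0<h_-\le h_+<1. \tag{3}
$$

As in the real-space field of Ref. [4], they depend on time only. Fix any inverse Kubo number $\lambda>0$, put $\gamma_n=\lambda k_nA_n$, and define

$$
\begin{gathered}
u=\sum_nA_nv_n,\qquad v_n=K_n\xi_n,\qquad u_{<n}=\sum_{j<n}A_jv_j,\\
d\xi_n+Q_n(u_{<n}\cdot\nabla\xi_n)\,dt=-\gamma_n\xi_n\,dt+\sqrt{2\gamma_n}\,dW_n .
\end{gathered} \tag{4}
$$

The $W_n$ are independent Wiener processes in $H_n$, and $\xi(0)$ has law $\mu$. Shell $n$ of the velocity thus receives the white force $\sqrt{2\epsilon_n}\,K_n\dot W_n$, with intensity

$$
\epsilon_n(t)=\lambda k_nA_n(t)^3 .
$$

Each shell is also swept by the larger ones. The need for sweeping was pointed out in Ref. [13], and Refs. [9, 10, 14] implement it in other ways.

The sweeping term rotates $H_n$ and depends only on the earlier shells. Hence $\xi(t)$ has law $\mu$ at all times, whatever the amplitudes do. We write $\mathbb E$ and $\mathbb P$ for averages at a fixed amplitude history, and $\langle\cdot\rangle$ when the amplitudes are averaged too.

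Under $\mathbb E$ the velocity increments are Gaussian, with

$$
\mathbb E|u(x+r)-u(x)|^2\asymp A_n^2\qquad\text{for }|r|\asymp1/k_n . \tag{5}
$$

For the upper bound, sum $A_j^2\min(1,k_j^2r^2)$ using (3). For the lower bound, keep the shell with $1/2<k_j|r|\le1$, where $1-\cos(k\cdot r)\ge c(k\cdot r)^2$. At torus distances above 1, keep the modes $|k|=1$ instead. The Eulerian exponents are therefore given by $\langle A_n^p\rangle\asymp k_n^{-\zeta_p}$.

Two particles $X,Y$ are released independently of the flow, with $X(0)$ uniform. Put $\Delta r=Y-X$, followed continuously in $\mathbb R^3$, and $\Delta v=u(Y)-u(X)$. We treat both customary regularizations:

- **(a)** The particles move in the full field and have independent molecular noises of diffusivity $\kappa>0$. The initial separation is any fixed vector of length $r_0\ge0$.
- **(b)** The particles have $\kappa=0$ and move in the field truncated to $n\le N$. The initial separation is independent of $X(0)$ and has a smooth density supported in $|r|\le r_0$. The cutoff $N$ exceeds a threshold that depends on this density but not on the amplitude history.

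For $0<t\le1$ define

$$
n(t)=\min\Big\{n:\int_0^tk_nA_n\,dt'\ge1\Big\},\qquad \ell_t=1/k_{n(t)},\qquad V_t=A_{n(t)}(t).
$$

**Theorem 1.** *Assume (3) and $r_0+\sqrt{\kappa t}\le\ell_t$. In both settings, for all $q,s\ge0$ and $\delta>0$,*

$$
\mathbb E\,|\Delta r(t)|^q|\Delta v(t)|^s\asymp\ell_t^{\,q}V_t^{\,s},\qquad \mathbb P\big(|\Delta r(t)|\le\delta\ell_t\big)\le C\delta^{3/2}. \tag{6}
$$

*The constants depend only on $q,s,h_\pm,\lambda,\varphi$.*

The difficult part is the lower bound. We use a modified energy, as in the hypocoercivity method [15], followed by Nash's argument [16]. Other modified energies for two-point motions appear in Ref. [17]. Ours does not contain the amplitudes, so it works however they fluctuate.

Put $\alpha=1-h_+$. By (3), $2^{\alpha(j-n)}\le\gamma_j/\gamma_n\le2^{j-n}$ for $j\ge n$. Young's convolution inequality then gives, for nonnegative sequences,

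$$
\sum_{n,j}\gamma_{\min(n,j)}\,x_ny_j\le C\Big(\sum_n\gamma_nx_n^2\Big)^{1/2}\Big(\sum_j\gamma_jy_j^2\Big)^{1/2}. \tag{7}
$$

For now take $\kappa>0$, shells $n\le N$, and a smooth density of initial separations. Write $z=(x,y)$, and let $f(z,\xi,t)$ be the density of $(X,Y,\xi)$ with respect to $dz\,d\mu$. Norms and inner products refer to this measure. We write $\nabla$ for the gradient in $z$ and $\nabla_j$ for the gradient in $\xi_j$. Set

$$
\mathbf v_j=(v_j(x),v_j(y)),\qquad T_j=\mathbf v_j\cdot\nabla,\qquad \Omega_j=Q_j(u_{<j}\cdot\nabla\xi_j)\cdot\nabla_j .
$$

The Fokker–Planck equation is $\partial_tf=Sf-\mathcal Af$, where

$$
S=\kappa\nabla^2+\sum_j\gamma_j(\nabla_j^2-\xi_j\cdot\nabla_j),\qquad \mathcal A=\sum_j(A_jT_j-\Omega_j).
$$

The operator $S$ is symmetric, while $T_j$ and $\Omega_j$ are antisymmetric. The equation is parabolic with polynomial coefficients in $\xi$, its solution is bounded, and $\mathcal A$ commutes with cutoffs in $|\xi|$. Inserting and removing such a cutoff justifies the integrations by parts below. In particular,

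$$
\frac d{dt}\|f\|^2=-2D,\qquad D=\kappa\|\nabla f\|^2+\sum_j\gamma_jd_j^2,\qquad d_j=\|\nabla_jf\| .
$$

Let $\eta$ be the wavevector dual to $z$. Let $P_j$ project onto $k_j\le|\eta|<2k_j$, and $\tilde P_j$ onto $k_j/4\le|\eta|\le4k_j$. Choose time-independent weights with $w_0=1$ and $w_n/2\le w_{n+1}\le w_n$, and put

$$
e_j=\|P_jf\|,\qquad \mathcal E=\sum_{j\le N+2}w_j\gamma_je_j^2 .
$$

**Lemma.** *There are an integer $m$ and a time-independent quadratic form $\Phi$, with $\frac12\|f\|^2\le\Phi\le2\|f\|^2$, such that*

$$
\dot\Phi\le-c(D+\mathcal E)+C\mathcal R,\qquad \mathcal R=\sum_{N-m<j\le N+2}w_j\gamma_je_j^2 . \tag{8}
$$

*Here $m,c,C$ depend only on $h_\pm,\lambda,\varphi$.*

*Proof.* We first collect three estimates. The Gaussian Poincaré inequality says that $F$ differs from its average over $\xi_j$ by at most $\|\nabla_jF\|$ in norm. Hence

$$
|(F,Z)|\le\|\nabla_jF\|\,\|Z\|\qquad\text{if $Z$ is linear in }\xi_j. \tag{9}
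$$

Next, if $L(z,\xi_j)$ is linear in $\xi_j$ with variance at most $\sigma^2$, then

$$
\|LF\|\le\sigma\big(\|F\|+2\|\nabla_jF\|\big). \tag{10}
$$

This follows from the one-variable identity $\mathbb E\,\xi^2F^2=\mathbb EF^2+2\,\mathbb E\,\xi FF'$.

Finally, let $G$ be a Fourier multiplier whose symbol is a dilate of a fixed smooth function of compact support, and let $\mathcal G$ be its kernel. Incompressibility gives

$$
[T_j,G]F(z)=\int(\mathbf v_j(z)-\mathbf v_j(z'))\cdot\nabla\mathcal G(z-z')\,F(z')\,dz' .
$$

The increment has variance at most $Ck_j^2|z-z'|^2$, and $\int|z||\nabla\mathcal G|\le C$. By (10),

$$
\|[T_j,G]F\|\le Ck_j\big(\|F\|+\|\nabla_jF\|\big). \tag{11}
$$

Let $k_nb_n$ be the norm of the part of $\nabla f$ with $|\eta|<8k_n$. Since $b_n^2\le4\sum_{j\le n+2}4^{j-n}e_j^2$, we have

$$
\sum_{n\le N}w_n\gamma_nb_n^2\le C\mathcal E. \tag{12}
$$

We now define the correction to the energy. Take $m\ge4$. Let $G_n$ have as its symbol a fixed smooth function of $|\eta|/k_{n-m}$, with values in $[0,1]$, equal to 1 on $[1,2]$ and supported in $[1/2,4]$. Let $\Pi_n$ average over all $\xi_j$ with $j\ge n$. Put

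$$
F_n=\Pi_nf,\qquad g_n=G_nF_n,\qquad \Theta_nf=k_n^{-1}T_ng_n,\qquad \Theta=\sum_{n=m}^Nw_n\Theta_n .
$$

The function $\Theta_nf$ is linear in $\xi_n$ and lies in the range of $\tilde P_n$. Thus

$$
|(F,\Theta_nf)|\le Ck_n^{-1}\|\tilde P_nF\|\,\|\nabla G_nf\|. \tag{13}
$$

The frequency bands overlap boundedly, so $\Theta$ and all its partial sums are uniformly bounded operators. We have

$$
\frac d{dt}(f,\Theta f)=(Sf,\Theta f)+(f,\Theta Sf)+(f,[\mathcal A,\Theta]f).
$$

Call a term *admissible* if its $w_n$-weighted sum is at most $CD+C\sqrt{D\mathcal E}$ in absolute value. We show that all terms but one are admissible.

Consider first the terms containing $S$. By (13), molecular diffusion contributes at most $C\kappa\|\nabla f\|^2$. The rest is

$$
-\sum_nw_n\gamma_n(f,\Theta_nf)-2\sum_j\gamma_j\Big(\nabla_jf,\sum_{n>j}w_n\Theta_n\nabla_jf\Big).
$$

The first sum is admissible because $|(f,\Theta_nf)|\le Cd_nb_n$, by (9). The second is bounded by $CD$.

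For the commutator, note that $\Pi_n\Omega_j=0$ for $j\ge n$, that $\Omega_j\Theta_n=0$ for $j>n$, and that $\Omega_j$ commutes with $\Theta_n$ for $j<n$. Therefore

$$
[\mathcal A,\Theta_n]f=\frac1{k_n}\sum_{j<n}A_j\Big(Z_{jn}\cdot\nabla g_n+T_n[T_j,G_n]F_n\Big)+\sum_{j\ge n}A_j\big(T_j\Theta_nf-\Theta_nT_jf\big). \tag{14}
$$

Here $Z_{jn}$ consists of the values at $x$ and at $y$ of the field

$$
\big[v_j\cdot\nabla v_n-K_n(v_j\cdot\nabla\xi_n)\big]-v_n\cdot\nabla v_j .
$$

This is where sweeping matters. If $\mathcal K_n$ is the kernel of $K_n$, the bracket equals

$$
\int\big[(v_j(x)-v_j(x'))\cdot\nabla\mathcal K_n(x-x')\big]\xi_n(x')\,dx' .
$$

Since $|\nabla\mathcal K_n(x)|\le Ck_n^{5/2}(1+k_n|x|)^{-4}$, its variance is at most $Ck_j^2\int|x|^2|\nabla\mathcal K_n|^2\le Ck_j^2$. The same bound holds for $v_n\cdot\nabla v_j$. Averaging over $\xi_n$ and applying (10) in $\xi_j$ gives

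$$
\|Z_{jn}\cdot\nabla g_n\|\le Ck_jk_n(b_n+d_j).
$$

The function $[T_j,G_n]F_n$ is independent of $\xi_n$ and involves only the modes $|\eta|<8k_n$ of $f$. Its derivatives are

$$
[T_j,G_n]\partial F_n+\partial\mathbf v_j\cdot\nabla G_nF_n-G_n(\partial\mathbf v_j\cdot\nabla F_n).
$$

By (10) and (11), $\|T_n[T_j,G_n]F_n\|\le Ck_jk_n(b_n+d_j)$ as well.

Both of these terms in (14) are linear in $\xi_n$. By (9), each $j<n$ therefore contributes at most $C\gamma_jd_n(b_n+d_j)$ to $(f,[\mathcal A,\Theta_n]f)$. This is admissible by (7) and (12).

For $j\ge n$, write $\Theta_nT_jf=k_n^{-1}T_nG_n\nabla\cdot\Pi_n(\mathbf v_jf)$. By duality from (9), $\|\Pi_n(\mathbf v_jf)\|\le Cd_j$. Using (9) again, together with $A_j\le A_n$, we get

$$
A_j|(f,\Theta_nT_jf)|\le C\gamma_nd_nd_j .
$$

For $j>n$, the function $T_j\Theta_nf$ is linear in $\xi_j$ and has norm at most $Ck_nb_n$. It contributes at most $C\gamma_nb_nd_j$. Both families are admissible by (7).

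There remains $A_n(f,T_n\Theta_nf)$. The second factor depends only on $z$ and $\xi_0,\dots,\xi_n$, and has norm at most $Ck_nb_n$. Since $\|F_{n+1}-F_n\|\le d_n$, replacing the first factor by $F_n$ costs an admissible $C\gamma_nd_nb_n$. We are left with

$$
-A_nk_n^{-1}\,(T_nF_n,T_ng_n). \tag{15}
$$

Let $C_n(x-y)=\mathbb E\,v_n(x)\otimes v_n(y)$. Cubic symmetry makes $C_n(0)$ a multiple $c_n\asymp1$ of the identity. Thus

$$
(T_nF_n,T_ng_n)=c_n(\nabla F_n,G_n\nabla F_n)+(\nabla_xF_n,C_n\nabla_yg_n)+(\nabla_yF_n,C_n\nabla_xg_n).
$$

The first term is at least $c_n\|\nabla g_n\|^2$. For the others, $\int|C_n|^2\le Ck_n^{-3}$, and $g_n$ contains at most $Ck_{n-m}^3$ modes in $x$. Bounding $\sup_x|\nabla g_n|$ by Cauchy–Schwarz gives

$$
\|C_n\nabla g_n\|\le C\,8^{-m/2}\|\nabla g_n\| .
$$

This product has frequencies below $8k_n$. Hence, with constants independent of $m$,

$$
(T_nF_n,T_ng_n)\ge c\|\nabla g_n\|^2-C\,8^{-m}k_n^2b_n^2 .
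$$

By the Poincaré inequality,

$$
\|\nabla g_n\|^2\ge4^{-m}k_n^2\Big(e_{n-m}^2-\sum_{j\ge n}d_j^2\Big).
$$

Also $w_n\gamma_n\ge2^{(\alpha-1)m}w_{n-m}\gamma_{n-m}$. The weighted sum of (15) is therefore at most

$$
-8^{-m}\big(c\,2^{\alpha m}-C\big)\mathcal E+CD+C\mathcal R .
$$

Fix $m$ so that the bracket is positive. Absorbing the admissible terms, we obtain $\frac d{dt}(f,\Theta f)\le-c\mathcal E+CD+C\mathcal R$. The form $\Phi=\|f\|^2+\theta(f,\Theta f)$, with $\theta>0$ small, satisfies (8). ∎

We next turn the Lemma into a bound on $\|f\|$. The law $dx\,d\mu$ is invariant for $(X,\xi)$, so $\int f\,dy=1$. Every Fourier coefficient of $f$ in $y$ is thus bounded by 1. The modes $|\eta|<k_j$ consequently carry at most $8k_j^3$ of $\|f\|^2$. We claim that, for $N$ large and $t\le1$,

$$
\dot\Phi\le-c\gamma_j\,(\Phi-C_0k_j^3)\qquad\text{for every }j\ge0. \tag{16}
$$

In setting (a), take $w_n=1$. Then

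$$
\sum_{j>N-m}\gamma_je_j^2\le\frac{\lambda}{\kappa k_{N-m}}\,D .
$$

For large $N$, independently of the initial density, $D$ absorbs $\mathcal R$ and also controls the modes omitted from $\mathcal E$. So $\dot\Phi\le-c\sum_j\gamma_je_j^2$, which gives (16).

In setting (b) we need (16) uniformly in $\kappa$, so we must exclude accumulation at high wavenumbers. Take $w_n=\min(1,k_I/k_n)$ with $I<N-m$. Let $L_i$ be a smooth low-pass multiplier with values in $[0,1]$, equal to 1 for $|\eta|\le k_i$ and to 0 for $|\eta|\ge2k_i$. The quantity $J_i=(f,(1-L_i)f)$ satisfies

$$
\dot J_i\le\sum_jA_j(f,[L_i,T_j]f)=-2\sum_jA_j(f,T_jL_if).
$$

We estimate the terms in two ranges, with a bar denoting the average over $\xi_j$.

For $j\le i-2$, the commutator is symmetric, is linear in $\xi_j$, and involves only $g=\tilde P_if$. Its quadratic form equals $(g-\bar g,[L_i,T_j](g+\bar g))$. By (11), the $j$th term is at most $C\gamma_j(d_jb_i+\|\tilde P_i\nabla_jf\|^2)$.

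For $j\ge i-1$, use

$$
(f,T_jL_if)=(f-\bar f,T_jL_if)+(\bar f,T_jL_i(f-\bar f)).
$$

By (10), the first part is at most $Ck_id_j(b_i+d_j)$. The second is at most $Ck_id_jb_j$. To see this for $j\ge i+3$, replace $\bar f$ by $\tilde P_j\bar f$ in the first slot. For $j\le i+2$, move $T_j$ onto the modes $|\eta|<8k_j$ of $\bar f$.

Now sum over $i\le I$, using (7), (12) and $\sum_{i\le\min(I,j+1)}k_i/k_j\le Cw_j$. This gives

$$
\sum_{i\le I}(\dot J_i)_+\le C(D+\mathcal E).
$$

Given $I$, take $N$ so large that $\mathcal R\le Ck_Ik_N^{-h_-}\|f(0)\|^2\le1$. By (8), $\int_0^1(D+\mathcal E)\,dt\le C\|f(0)\|^2$. Hence some $i\in[I/2,I]$ has

$$
\sup_{t\le1}J_i\le J_i(0)+C\|f(0)\|^2/I .
$$

This is at most 1 if $I$ was chosen large enough for the initial density. The modes $|\eta|\ge2k_I$ then carry at most 1 of $\|f\|^2$. So $\mathcal E\ge\gamma_j(\|f\|^2-8k_j^3-1)$ for every $j$, and (16) follows because $\mathcal R\le1\le\gamma_j/\lambda$.

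To integrate (16), fix $n=n(t)$ and put $y=\Phi/(2C_0k_n^3)$. Whenever $y\ge1$, choose $j\ge n$ with $8^{j-n}\le y<8^{j-n+1}$. Then $\dot y\le-c\gamma_ny^{1+\alpha/3}$. Since $\int_0^t\gamma_n\ge\lambda$, we conclude that $\|f(t)\|^2\le C\ell_t^{-3}$, whatever the size of $f(0)$.

By Cauchy–Schwarz, $|\mathbb E\Psi(X,Y,\xi)|\le C\ell_t^{-3/2}\|\Psi\|$ at time $t$, for bounded continuous $\Psi$ depending on finitely many shells. We can now remove the auxiliary approximations. In setting (b), let $\kappa\to0$ at fixed $N$. In setting (a), shrink the initial density to a point and then let $N\to\infty$.

For the last limit, Bernstein's inequality gives $\mathbb E\|v_n\|_\infty^p\le C_pk_n^3$ for all $p\ge1$. Since $A_n\le k_n^{-h_-}$, the truncated fields converge almost surely in $L^2_tL^\infty_x$. The tracer laws then converge in total variation, by Girsanov's theorem. In both settings we obtain, for every measurable set $E$,

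$$
\mathbb P\big((X,Y,\xi)(t)\in E\big)\le C\Big(\ell_t^{-3}\int_Edz\,d\mu\Big)^{1/2}. \tag{17}
$$

Thus an event that is rare for Eulerian pairs at the scale $\ell_t$ is also rare for advected pairs. This is a quantitative counterpart of the similarity between the two kinds of statistics noted in Ref. [4].

*Proof of Theorem 1.* Write $n=n(t)$ and $\ell=\ell_t$. The upper bound uses the invariance of volume, in the spirit of Ref. [18]. Put

$$
M_j=|v_j(X)|+|v_j(Y)|+k_j^{-1}\sup_{|r|\le1/k_j}|\nabla v_j(X+r)| .
$$

Both $(X,\xi)$ and $(Y,\xi)$ have law $dx\,d\mu$ at all times. So every moment of $M_j$ is bounded uniformly in $j$ and time, the supremum being handled by Sobolev embedding on the rescaled ball. Also $|v_j(Y)-v_j(X)|\le M_j\min(1,k_j|\Delta r|)$. For $h_+<\beta<1$, condition (3) gives

$$
|\Delta v|\le A_nM\,(1+|\Delta r|/\ell)^\beta,\qquad M=\sum_{j\le n}2^{-(\beta-h_+)(n-j)}M_j+\sum_{j>n}2^{-h_-(j-n)}M_j . \tag{18}
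$$

Let $R=1+\sup_{t'\le t}|\Delta r|/\ell$. Then $R\le B+R^\beta\int_0^tk_nA_nM\,dt'$, where $B-1$ accounts for the initial separation and the molecular noise. Therefore

$$
R\le2B+\Big(2\int_0^tk_nA_nM\,dt'\Big)^{1/(1-\beta)} .
$$

All moments of $B$ are bounded because $r_0+\sqrt{\kappa t}\le\ell$. The minimality of $n$ gives $\int_0^tk_nA_n\le2$. Hence all moments of $R$ are bounded, and by (18) so are those of $|\Delta v(t)|/V_t$. Hölder's inequality gives the upper bound in (6).

Applying (17) to $\{|x-y|\le\delta\ell\}$ gives the probability bound in (6). Next choose a constant $K$ with $\mathbb P(|\Delta r|>K\ell)\le1/4$. By (3) and (5), Eulerian increments over distances at least $\delta\ell$ have standard deviation at least $c\delta V_t$. The set

$$
\{\delta\ell\le|x-y|\le K\ell,\ \ |u(y)-u(x)|\le\delta^2V_t\}
$$

therefore has measure at most $CK^3\ell^3\delta$. Fix $\delta$ small, and in setting (b) require also $k_N\ge1/(\delta r_0)$. By (17), with probability at least $1/2$ we have both $|\Delta r|\ge\delta\ell$ and $|\Delta v|\ge\delta^2V_t$. This proves the lower bound. ∎

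We now let the amplitudes be a stationary process, independent of the noises and the initial data. The flow is then stationary and homogeneous. Since $\ell_t\ge t^{1/\alpha}/2$ for every history, we assume from here on that $t\le1$ and

$$
r_0+\sqrt{\kappa t}\le t^{1/\alpha}/2 .
$$

This covers every fixed $t$ as $r_0,\kappa\to0$. Let $\tau_n=1/(k_nA_n)$ be the turnover time of shell $n$.

**Theorem 2.** *Assume (3) and $|\dot\tau_n|\le\Lambda$ for all $n$. Suppose that, for some $p>0$, the amplitudes at a single time satisfy*

$$
\langle A_j^p\mid A_0,\dots,A_n\rangle\asymp A_n^p\,(k_n/k_j)^{\zeta_p},\qquad j\ge n. \tag{19}
$$

*Then (2) holds for all $q,s\ge0$ with $q+s=p-\zeta_p$.*

*Proof.* Let $\nu=\min\{n:\tau_n(0)\le t\}$, so that $t/2\le\tau_\nu(0)\le t$. Choose an integer $J\ge0$ with $2^{\alpha J}\ge4\Lambda$, and put $j=\max(\nu-J,0)$. Either $\tau_j\equiv1$ or $\tau_j(0)\ge2\Lambda t$. In both cases $\tau_j$ stays within a factor 2 of its initial value on $[0,t]$.

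By (3), $\tau_\nu\asymp t$ throughout this interval. Hence $|n(t)-\nu|\le C$, so $\ell_t\asymp1/k_\nu$ and $V_t\asymp\ell_t/t\asymp A_\nu(0)$. It follows that

$$
\ell_t^{\,q}V_t^{\,s}\asymp t^{\,p-s}\,k_\nu^{\zeta_p}A_\nu(0)^p .
$$

The index $\nu$ is a bounded stopping time for the sequence $A_0(0),A_1(0),\dots$. Take a fixed $j$ above its range and apply (19) on each event $\{\nu=n\}$. This gives $\langle k_\nu^{\zeta_p}A_\nu^p\rangle\asymp\langle k_j^{\zeta_p}A_j^p\rangle\asymp1$. Theorem 1 completes the proof. ∎

The hypotheses are met by multiplicative cascades like those of Ref. [19], with each multiplier running on its own turnover clock. Let $\varrho$ be any Lipschitz function on the circle with values in $(1/2,1)$. Start from independent uniform phases $\psi_n$, and set

$$
A_{n+1}=\varrho(\psi_n)A_n,\qquad \dot\psi_n=k_nA_n .
$$

The speed of $\psi_n$ depends only on the earlier phases, so the phases remain independent and uniform. Moreover $|\dot\tau_n|\le C\sum_{j<n}\tau_n/\tau_j\le C$. Equation (19) holds with equality for every $p$, with $\zeta_p=-\log_2\langle\varrho^p\rangle$.

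The map $p\mapsto p-\zeta_p$ increases from $0$ to $\infty$, so (2) determines every mixed moment in these flows unconditionally. For example, $\varrho^3=(1+b\cos\psi)/2$ with $0<b<3/4$ gives $\zeta_3=1$ and $\zeta_6=2-\log_2(1+b^2/2)$.

We can now return to the conjecture of Ref. [4]. In a cascade, $\zeta_3=1$ says exactly that the mean force intensity $\langle\epsilon_n\rangle$ is independent of scale. Taking $p=3$ in (2) then gives all three laws (1), up to constant factors. If $\varrho$ is not constant, $\zeta_p$ is strictly concave, and the moments of $|\Delta r|$ and $|\Delta v|$ of every other positive order are anomalous.

The word "typical" in the conjecture must, however, be replaced by "mean". By the law of large numbers and (6), a typical pair has

$$
\Delta r^2=t^{\,2/(1-\bar h)+o(1)}\quad(t\to0),\qquad \bar h=-\langle\log_2\varrho\rangle>1/3 .
$$

This is much smaller than $t^3$. Even Richardson's law is therefore carried by a vanishing fraction of the histories.

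At the other extreme, let $2^{-h_*}=\max\varrho$. As $s\to\infty$, the exponent of $\langle|\Delta v|^s\rangle^{2/s}$ against $\langle\Delta r^2\rangle$ tends to $2h_*/[3(1-h_*)]$. The value $0.23$ reported in Ref. [4], for a field without sweeping, would correspond to $h_*\approx0.26$.

Finally, we take the amplitudes from the GOY model [20], for which (19) is not available:

$$
\dot U_n=ik_n\Big(U_{n+1}U_{n+2}-\tfrac14U_{n-1}U_{n+1}-\tfrac18U_{n-1}U_{n-2}\Big)^*+f_{\rm ext}\,\delta_{n1}.
$$

Here $n\ge1$ and $U_0=U_{-1}=0$. Consider a stationary solution with $|U_n|\le k_n^{-h_0}$ for some $h_0>h_-$. (A constant prefactor can be removed by rescaling time.) Assume the energy inequality: each tail $\sum_{j\ge n}|U_j|^2$ grows by no more than the flux and forcing supplied to it. Limits of viscous solutions obeying the same bound have this property.

Put $a_0=1$ and $a_n=|U_n|$. In (4) use the frequency envelope [21]

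$$
A_n=\sup_j\,a_j\min\big(2^{h_+(j-n)},\,2^{h_-(j-n)}\big).
$$

It is continuous in time and satisfies (3) by construction.

**Theorem 3.** *Let $p\ge1$. Suppose that $\langle|U_n|^{p'}\rangle\asymp k_n^{-\zeta_{p'}}$ for $p'$ near $p$, that $\zeta$ is differentiable at $p$, and that $\zeta_p<h_+p$. Then the flow has Eulerian exponent $\zeta_p$. For $q,s\ge0$ with $q+s=p-\zeta_p$,*

$$
\big\langle|\Delta r|^q|\Delta v|^s\big\rangle=t^{\,p-s+o(1)}\qquad(t\to0).
$$

*Proof.* We have $h_-p<\zeta_p<h_+p$. Bounding the supremum in $A_n^p$ by a sum, and using $A_n\ge a_n$, gives $\langle A_n^p\rangle\asymp k_n^{-\zeta_p}$.

For the upper bound, the Markov and Jensen inequalities show that $n(t)=n$ has probability at most $(tk_n)^p\langle A_n^p\rangle\le Ct^pk_n^{q+s}$. Only $O(\log(2/t))$ values of $n$ are possible, so $\langle\ell_t^{q+s}\rangle\le Ct^p\log(2/t)$. The same bound holds with $\ell_t$ replaced by $1/k_\nu$, where now $\nu=\min\{n:\tau_n(t)\le t\}$. Since $V_t\le(2/t)\max(\ell_t,1/k_\nu)$, Theorem 1 gives the upper bound.

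For the lower bound, we first show that a shell with $A_n(0)\le Ka_n(0)$ persists for a fixed fraction of its turnover time. Put $\omega=k_nA_n(0)\ge1$ and

$$
\Gamma=\max\Big\{1,\ \max_{1\le j\le n}k_j\Big(\sum_{i\ge j}a_i^2\Big)^{1/2}\Big\}.
$$

By (3), $\Gamma(0)\le C\omega$. The flux through shell $j$ is at most $Ck_j\max_{|i-j|\le2}a_i^3$. The energy inequality therefore gives $\Gamma(t')^2\le\Gamma(0)^2+C\int_0^{t'}\Gamma^3$. So for $t'\le c/\omega$ we have $\Gamma\le C\omega$ and $|\dot U_n|\le C\omega A_n(0)$. Thus

$$
a_n(t')\ge a_n(0)/2\qquad\text{for }t'\le c_K/(k_na_n(0)). \tag{20}
$$

Let $h=d\zeta_p/dp\le\zeta_p/p<1$, and fix $\delta>0$. Tilt the law at time zero by the factor $a_n^p/\langle a_n^p\rangle$. Markov's inequality with moments near $p$ shows that $k_n^{-h-\delta}\le a_n\le k_n^{-h+\delta}$ with tilted probability tending to one. The tilted probability that $A_n>Ka_n$ is at most $CK^{-p}$, which is at most $1/2$ for $K$ large. Hence, for large $n$, the event

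$$
\{k_n^{-h-\delta}\le a_n\le k_n^{-h+\delta},\ \ A_n\le Ka_n\}
$$

has untilted probability at least $c\,k_n^{-\zeta_p+p(h-\delta)}$.

Choose the largest $n$ with $tk_n^{1-h+\delta}\le c_K$. On this event, (20) gives $A_n\ge k_n^{-h-\delta}/2$ throughout $[0,t]$, so $\int_0^tk_nA_n\ge ck_n^{-2\delta}$. Therefore $n(t)\le n+2\delta n/\alpha+C$. It follows that $\ell_t\ge ck_n^{-1-C\delta}$ and $V_t\ge ck_n^{-h-C\delta}$. Using $q+s=p-\zeta_p$,

$$
\langle\ell_t^{\,q}V_t^{\,s}\rangle\ge c\,k_n^{-(p-s)(1-h)-C\delta}\ge c\,t^{\,p-s+C'\delta}.
$$

Since $\delta$ is arbitrary, Theorem 1 completes the proof. ∎

These results have definite limits. The flow is synthetic and does not solve the Navier–Stokes equations. Its intermittency lies in spatially uniform amplitudes, and its increments have no skewness. The Eulerian hypotheses of Theorem 3 are assumed, not derived from the GOY dynamics. For noiseless particles we remove the cutoff before shrinking $r_0$, whereas Ref. [9] allows $r_0$ down to the cutoff. We obtain two-sided bounds, but not the value of Richardson's constant.

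In conclusion, the laws (1) do not require the relative acceleration of a pair to be a single white noise. They hold in randomly forced incompressible flows with finite correlation times and strong intermittency, provided the cascade conserves the mean force intensity. The fluctuations of that intensity determine all other dispersion exponents through $q+s=p-\zeta_p$.

---

[1] L. F. Richardson, Proc. R. Soc. Lond. A **110**, 709 (1926).

[2] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **30**, 301 (1941).

[3] A. M. Obukhov, Adv. Geophys. **6**, 113 (1959).

[4] M. H. Jensen, K. Sneppen and L. Angheluta, arXiv:0801.3717.

[5] E. A. Novikov, Phys. Fluids A **1**, 326 (1989).

[6] G. Boffetta, A. Celani, A. Crisanti and A. Vulpiani, Phys. Rev. E **60**, 6734 (1999). Their exponent $\inf_h[q+3-D(h)]/(1-h)$ is the Legendre form of the case $s=0$ of (2).

[7] M. S. Borgas, Phil. Trans. R. Soc. Lond. A **342**, 379 (1993); F. G. Schmitt, arXiv:physics/0505155.

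[8] E. Hess-Childs and K. Rowan, arXiv:2508.00115.

[9] C. Fefferman and S. Mayboroda, arXiv:2611.07694.

[10] R. Jimenez, S. Mayboroda, C. De Lellis, D. N. Spergel and M. Engelstein, arXiv:2611.07121.

[11] T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211; S. Armstrong, A. Bou-Rabee and T. Kuusi, arXiv:2601.22142.

[12] A. L. P. Considera and S. Thalabard, arXiv:2305.09839.

[13] D. J. Thomson and B. J. Devenish, J. Fluid Mech. **526**, 277 (2005).

[14] S. Armstrong and V. Vicol, arXiv:2305.05048.

[15] J. Dolbeault, C. Mouhot and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015). For its combination with Nash's inequality, see E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot and C. Schmeiser, Pure Appl. Anal. **2**, 203 (2020).

[16] J. Nash, Amer. J. Math. **80**, 931 (1958).

[17] V. Navarro-Fernández and C. Seis, arXiv:2502.17273; C. De Lellis, arXiv:2611.07076.

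[18] G. Crippa and C. De Lellis, J. Reine Angew. Math. **616**, 15 (2008).

[19] L. Biferale, G. Boffetta, A. Celani, A. Crisanti and A. Vulpiani, Phys. Rev. E **57**, R6261 (1998).

[20] E. B. Gledzer, Sov. Phys. Dokl. **18**, 216 (1973); M. Yamada and K. Ohkitani, J. Phys. Soc. Jpn. **56**, 4210 (1987).

[21] T. Tao, Int. Math. Res. Not. **2001**, 299 (2001).
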